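\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{The Exact Threshold and Ergodicity of a Spatially Inhomogeneous
Stochastic Partial Differential Equation Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the longtime behavior of the SPDE epidemic model of Nguyen, Nguyen
and Yin, in every space dimension. The threshold is the Lyapunov exponent
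$\lambda$ of the linearized equation for the infected class. The disease dies
out if $\lambda\le0$, the critical case included. If $\lambda>0$, it is
permanent uniformly in space, and we find the range of its bounded negative
moments up to the endpoint. If in addition one of the two noises is
nondegenerate, then there is a unique endemic stationary distribution, and it
attracts every solution with nonzero initial infection exponentially fast. An
example shows that uniqueness can fail without an assumption on the noise.
\end{abstract}

\section{Introduction}

This work determines when a disease survives in an epidemic model with spatial
variation and environmental noise, and describes the endemic state when it does.

Compartment models go back to Kermack and McKendrick \cite{KM}. Their basic
feature is a threshold separating extinction from endemicity. For stochastic
differential equations the threshold is a Lyapunov exponent \cite{DNDY,HN}, and
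extinction in time average at the critical value is studied in \cite{NS}. For
deterministic reaction-diffusion models it is given by a principal eigenvalue
\cite{ABLN}. Nguyen, Nguyen and Yin \cite{NNY} combined the two effects in the
system
\begin{equation}\label{eq}
\begin{cases}
dS=\Big[k_1\Delta S+\Lambda(x)-\mu_1(x)S-\dfrac{\alpha(x)SI}{S+I}\Big]dt
 +S\,dW_1(t,x)&\text{in }\R^+\times\OO,\\[2ex]
dI=\Big[k_2\Delta I-\mu_2(x)I+\dfrac{\alpha(x)SI}{S+I}\Big]dt
 +I\,dW_2(t,x)&\text{in }\R^+\times\OO,\\[1ex]
\partial_\nu S=\partial_\nu I=0&\text{on }\R^+\times\partial\OO .
\end{cases}
\end{equation}
Here $S$ and $I$ are the susceptible and infected densities, $\Lambda$ is the
recruitment rate, $\mu_1,\mu_2$ are the removal rates, $\alpha$ is the infection
rate, and $W_1,W_2$ are independent Wiener processes in $L^2(\OO)$. Let
$|\OO|=1$, and let $a_2$ be the trace of the covariance of $W_2$. The main theorem
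of \cite{NNY} gives permanence in the mean,
\begin{equation}\label{mean}
\liminf_{t\to\infty}\frac1t\int_0^t
\Big(\E\int_\OO (I^2(s,x)\wedge1)\,dx\Big)^{1/2}ds\ge R_I>0,
\end{equation}
provided that $\inf\Lambda>0$, $\ln I(0)$ is integrable, and
\[
\widehat R:=\int_\OO(\alpha-\mu_2)\,dx-\frac{a_2}2>0 .
\]
Extinction is proved there when $\inf(\mu_2-\alpha)>0$, with a gain of $a_2/2$
for space-independent noise. These conditions leave a gap. The authors ask for
sharper conditions, for strict positivity, and for estimates in the sup-norm.

The closest later works are the following. F\"oldes and Stacy \cite{FS} prove a
general theorem that gives almost sure persistence, and an invariant measure off
the extinction set, when an average Lyapunov exponent has the appropriate sign.
They apply it to a related SIR system. They describe their criteria as
heuristically sharp and defer the extinction theory to a later paper. Blessing and
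Rosati \cite{BR} treat scalar equations on the torus with a $C^1$ noise
covariance. They show that a positive Lyapunov exponent bounds small negative
moments of the spatial minimum; see also \cite{KKMS}. Thus the principle that a
positive exponent implies persistence is known.

We obtain the full classification for \eqref{eq}, with no spatial smoothness of
the noise. Let $\lambda$ be the Lyapunov exponent of
\begin{equation}\label{lin}
du=[k_2\Delta u+(\alpha-\mu_2)u]\,dt+u\,dW_2,\qquad \partial_\nu u=0 .
\end{equation}
It satisfies $\widehat R\le\lambda\le\sup(\alpha-\mu_2)$. Suppose that none of
$\Lambda,\mu_1,\mu_2,I(0)$ vanishes identically.
\begin{itemize}
\item If $\lambda>0$, then $\E(\min_xI(t,x))^{-\theta}$ is eventually bounded,
independently of the initial data, for $0<\theta<\theta^*$. It is unbounded for
$\theta>\theta^*$. The number $\theta^*\in(0,\infty]$ is determined by
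\eqref{lin} (Theorem \ref{perm}).
\item If $\lambda\le0$, then $\E\max_xI(t,x)\to0$. In all cases
$t^{-1}\ln I(t,x)\to\min(\lambda,0)$ almost surely, uniformly in $x$
(Theorem \ref{ext}).
\item An endemic stationary distribution exists if and only if $\lambda>0$. It is
unique and exponentially mixing if \emph{either} $W_1$ \emph{or} $W_2$ is
nondegenerate (Theorem \ref{erg}).
\item Without noise, there can be two endemic equilibria in every dimension
$l\ge2$ (Theorem \ref{counter}).
\end{itemize}
The first item is a counterpart for \eqref{eq} of the results in \cite{FS,BR},
with the optimal range of moments. Extinction for $\lambda<0$ is a simple
consequence of comparison. To our knowledge, the critical case and the last two
items are new. The main difficulty in the third item is that \eqref{eq} does not
preserve order and that the noise may act on one equation only.

Section \ref{sec:pre} fixes the setting. Section \ref{sec:lin} studies linear
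equations and defines the threshold. Section \ref{sec:long} treats permanence
and extinction, and Section \ref{sec:erg} treats ergodicity. Examples are given in
Section \ref{sec:ex}, and final remarks in Section \ref{sec:con}.

\section{Preliminaries and Formulation}\label{sec:pre}

Let $\OO\subset\R^l$, $l\ge1$, be a bounded connected domain with $C^2$ boundary,
normalized so that $|\OO|=1$. Put $E=C(\overline\OO)$ and
$\C=C^{1/2}(\overline\OO)$, and let $E_+$ be the cone of nonnegative functions in
$E$. We write $|\cdot|_p$ for the norm of $L^p(\OO)$ and $\|\cdot\|_p$ for that of
$L^p(\Omega)$. The norm of a pair is the sum of the norms. Throughout,
$k_1,k_2>0$ and
\[
\Lambda,\mu_1,\mu_2,\alpha\in E_+,\qquad \Lambda\not\equiv0 .
\]
The noise is that of \cite{NNY}:
\[
W_i(t)=\sum_{k\ge1}\sqrt{a_{k,i}}\,B_{k,i}(t)e_k,\qquad a_{k,i}\ge0,\qquad
a_i=\sum_ka_{k,i}<\infty .
\]
Here $\{e_k\}$ is an orthonormal basis of $L^2(\OO)$ made of uniformly bounded
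Borel functions. The $B_{k,i}$ are independent $\{\F_t\}$-Brownian motions, which
we extend to negative times when convenient. The functions
$q_i=\sum_ka_{k,i}e_k^2$ are bounded by a constant $q$.

Let $g(s,i)=si/(s+i)$, with $g(0,0)=0$. On $[0,\infty)^2$ it is nondecreasing and
$1$-Lipschitz in each variable. Moreover $g(s,i)\le s\wedge i$, and
$g(s,ri)\le rg(s,i)$ for $r\ge1$.

Let $A_i$ be the Neumann realization of $k_i\Delta$. We use the following standard
facts; see \cite{Da} and \cite[Section 2]{NNY}. The kernel of $e^{tA_i}$ is
continuous and strictly positive on $(0,\infty)\times\overline\OO^2$. For $t\le T$
it is at most $Ct^{-l/2}e^{-c|x-y|^2/t}$. For $t\le T$ and $0<\eps<1$, the norm of
$e^{tA_i}:L^p\to W^{\eps,p}$ is at most $Ct^{-\eps/2}$.

For $z=(S_0,I_0)\in E_+^2$, system \eqref{eq} has a unique nonnegative mild
solution $Z=(S,I)$. It belongs to $L^p(\Omega;C([0,T];E^2))$ for all $p,T$ and
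depends continuously on $z$. This is \cite[Theorem 3.1]{NNY}, whose proof uses
only the continuity of the coefficients. The same fixed point argument solves the
auxiliary equations below, which have predictable, uniformly Lipschitz drifts. We
denote the Feller semigroup of $Z$ by $P_t$ and put
\[
\M=\{(S,I)\in E_+^2: I\not\equiv0\}.
\]
Random initial data are handled by conditioning.

These solutions are also variational solutions in
$H^1\subset L^2\subset(H^1)^*$. It\^o's formula for $|(u-v)^+|_2^2$ and Gronwall's
inequality give the usual \emph{comparison principle} (see \cite{Pa}). Suppose
that
\[
du=(A_iu+f)dt+u\,dW_i,\qquad dv=(A_iv+\tilde f)dt+v\,dW_i,\qquad u(s)\le v(s).
\]
If, for a constant $K$, we have $f-\tilde f\le K(u-v)$ on $\{u>v\}$ up to a
stopping time, then $u\le v$ up to that time.

As a first application, let $Z,Z'$ start from $z,z'$. Each component of $Z-Z'$ is
dominated in absolute value by the nonnegative solution with source
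$|\alpha|_\infty(|S-S'|+|I-I'|)$. Integrating and using Gronwall's inequality, we
get
\begin{equation}\label{lip}
\E|Z(t)-Z'(t)|_1\le e^{at}|z-z'|_1,\qquad a:=2|\alpha|_\infty .
\end{equation}

The next two conditions are assumed only where they are mentioned. The first is
\begin{equation}\tag{H}\label{H}
\mu_1\not\equiv0\quad\text{and}\quad\mu_2\not\equiv0 .
\end{equation}

\begin{defn}
The noise $W_i$ is \emph{nondegenerate} if the span of $\{e_k:a_{k,i}>0\}$ is
dense in $L^{r_*}(\OO)$, where $r_*=\max(2,l/2)$.
\end{defn}

For $l\le4$ this just means that $a_{k,i}>0$ for every $k$. The numbers $a_{k,i}$
may decay arbitrarily fast.

\section{Linear Estimates and the Threshold}\label{sec:lin}

In the next two lemmas $0<\tau<T$, $p\ge1$ and $K$ are fixed. The constants may
depend on them, but not on the initial data. It suffices to prove the lemmas for
large $p$. We shall use the estimate
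\begin{equation}\label{fact}
\Big\|\sup_{s\le t\le T}\Big|\int_s^te^{(t-r)A_i}\Phi(r)\,dW_i(r)\Big|_\C\Big\|_p
\le C\sup_{r,x}\|\Phi(r,x)\|_p ,
\end{equation}
valid for large $p$, and its analogue with $dr$ in place of $dW_i$. It follows by
factorization, as in \cite[Lemma 3.1]{NNY}, with $\beta<1/2$ and
$1/2+l/p<\eps<2(\beta-1/p)$, so that $W^{\eps,p}\subset\C$. In that argument one
applies the Burkholder and Minkowski inequalities at each $x$, using
\begin{equation}\label{mink}
\sum_ka_{k,i}\big|e^{tA_i}(\Phi e_k)(x)\big|^2\le q\,\big(e^{tA_i}|\Phi|(x)\big)^2 .
\end{equation}
The same argument gives continuity of the paths in $\C$ at positive times.

\begin{lem}\label{up}
Let $v=(v_1,v_2)\in L^p(\Omega;C([0,T];E^2))$ have a deterministic initial value.
Suppose that $dv_i=(A_iv_i+f_i)dt+v_i\,dW_i$, where
$|f_1|+|f_2|\le K(|v_1|+|v_2|+\ell)$ pointwise for a constant $\ell\ge0$. Then
\[
\Big\|\sup_{\tau\le t\le T}|v(t)|_\C\Big\|_p\le C\big(|v(0)|_1+\ell\big).
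\]
\end{lem}

\begin{proof}
Let $G_t$ be the integral operator on $\OO$ whose kernel is the heat kernel of
$\R^l$ with a large diffusivity. For $t\le T$, on nonnegative functions, we have
$e^{tA_i}\le CG_t$ for both $i$, and $G_sG_t\le G_{s+t}$. In particular
$G_t1\ge1/C$. For $\eps>0$ put
\[
\psi=|v_1(0)|+|v_2(0)|+\ell+\eps,\qquad
w(t,x)=\|v_1(t,x)\|_p+\|v_2(t,x)\|_p+\ell .
\]
The mild equations, the Burkholder and Minkowski inequalities, and \eqref{mink}
give
\[
w(t,x)\le CG_t\psi(x)+C\Big(\int_0^t\big(G_{t-s}w(s)\big)(x)^2ds\Big)^{1/2}.
\]
Hence the bounded function $F(t)=\sup_xw(t,x)/G_t\psi(x)$ satisfies
$F(t)^2\le C+C\int_0^tF(s)^2ds$. Apply Gronwall's inequality and let $\eps\to0$.
This gives $w\le C(|v(0)|_1+\ell)$ on $[\tau/2,T]\times\OO$. Now restart the mild
equations at time $\tau/2$, and use \eqref{fact} and the smoothing property of
$e^{tA_i}$.
\end{proof}

\begin{lem}\label{low}
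Let $du=(A_iu+cu+f)dt+u\,dW_i$, where $c$ is predictable with $|c|\le K$, and
$u(0),f\in E_+$ are deterministic and not both zero. Then $u(t)>0$ on
$\overline\OO$ for all $t>0$ a.s., and
\[
\Big\|\sup_{\tau\le t\le T}|1/u(t)|_\infty\Big\|_p\le\frac C{|u(0)|_1+|f|_1}.
\]
\end{lem}

\begin{proof}
By comparison we may take $c=-K$ and treat the cases $f=0$ and $u(0)=0$
separately.

Let $f=0$ and $|u(0)|_1=1$. Let $X$ be the reflected Brownian motion generated by
$A_i$, independent of the noise, with expectation $\mathbf E_x$. For deterministic
$c\in E$ we have the Feynman--Kac formula (compare \cite{BC})
\begin{equation}\label{FK}
u(t,x)=\mathbf E_x\Big[u(0,X_t)\exp\Big(\int_0^t\big(c-\tfrac12q_i\big)(X_{t-s})\,ds
+\sum_k\sqrt{a_{k,i}}\int_0^te_k(X_{t-s})\,dB_{k,i}(s)\Big)\Big].
\end{equation}
Indeed, expand the exponential by It\^o's formula for a fixed path $X$. The
stochastic Fubini theorem and the Markov property of $X$ at time $t-s$ then show
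that the right side solves the mild equation.

Put $\bar u(t)=e^{tA_i}u(0)$. Jensen's inequality in \eqref{FK}, with the weight
$u(0,X_t)/\bar u(t,x)$, yields
\[
u\ge\bar u\exp\big(Y/\bar u-(K+q/2)t\big),\qquad
Y(t)=\int_0^te^{(t-s)A_i}\bar u(s)\,dW_i(s).
\]
By continuity this holds for all $(t,x)$ simultaneously. On $[\tau/2,T]$ we have
$1/C\le\bar u\le C$. The field $Y$ is centered Gaussian, and
$\E Y(t,x)^2\le qt\,\bar u(t,x)^2$ by \eqref{mink}. Restarting at $\tau/2$ and
using \eqref{fact}, we get $\E\sup_{[\tau,T]}|Y(t)|_\infty\le C$. By Gaussian
concentration, all exponential moments of this supremum are bounded uniformly in
$u(0)$. This proves the first case.

Let $u(0)=0$. The mass $m=|u|_1$ satisfies $dm=(|f|_1-Km)dt+m\,dN$, where $N$ is a
continuous martingale with $d\langle N\rangle\le q\,dt$. Variation of constants
gives
\[
m(\tau/2)\ge C^{-1}|f|_1\exp\Big(-2\sup_{s\le\tau/2}|N_s|\Big).
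\]
So $\|1/m(\tau/2)\|_p\le C/|f|_1$. Apply the first case from time $\tau/2$.
\end{proof}

Let $U_{s,t}\phi$ be the solution of \eqref{lin} at time $t$, started from $\phi$
at time $s$. Put
\[
M_{s,t}=\max_xU_{s,t}1,\qquad m_{s,t}=\min_xU_{s,t}1 .
\]
These variables depend only on the increments of $W_2$ on $[s,t]$. By linearity
and comparison,
\begin{equation}\label{sub}
M_{0,t}\le M_{0,s}M_{s,t},\qquad m_{0,t}\ge m_{0,s}m_{s,t}.
\end{equation}
We can therefore define
\begin{equation}\label{deflam}
\lambda=\lim_{n\to\infty}\frac1n\E\ln M_{0,n},\qquad
\Gamma(\theta)=\lim_{n\to\infty}\frac1n\ln\E m_{0,n}^{-\theta}
=\inf_n\frac1n\ln\E m_{0,n}^{-\theta}\quad(\theta\ge0).
\end{equation}
Both are finite by \eqref{sub} and the two lemmas. Let $\lambda_0$ be the largest
eigenvalue of $A_2+\alpha-\mu_2$.

\begin{prop}\label{thr}
\begin{itemize}
\item[\rm(i)] For $\phi\in E_+\setminus\{0\}$, almost surely
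$t^{-1}\ln U_{0,t}\phi(x)\to\lambda$ uniformly in $x$.
\item[\rm(ii)] $\widehat R\le\lambda\le\lambda_0\le\max(\alpha-\mu_2)$.
\item[\rm(iii)] If $\lambda>0$, there is $\theta^*\in(0,\infty]$ such that
$\Gamma<0$ on $(0,\theta^*)$ and $\Gamma>0$ on $(\theta^*,\infty)$.
\end{itemize}
\end{prop}

\begin{proof}
Condition on $\F_{n-1}$ in Lemmas \ref{up} and \ref{low}. We find that
\begin{equation}\label{harn}
\Xi_n=\sup_{n\le t\le n+1}\max_x\Big|\ln\frac{U_{0,t}\phi(x)}{|U_{0,n-1}\phi|_1}\Big|
\quad\text{satisfies}\quad\sup_{n\ge1}\E e^{\Xi_n}<\infty .
\end{equation}
Thus $\Xi_n/n\to0$ a.s.\ and in $L^1$. Kingman's subadditive ergodic theorem gives
$n^{-1}\ln M_{0,n}\to\lambda$ a.s. Also, $U_{0,1}\phi$ lies between two positive
random multiples of $U_{0,1}1$, and this order is preserved. Part (i) follows, and
so does $n^{-1}\E\ln m_{0,n}\to\lambda$.

Lebesgue measure is invariant for $X$. So Jensen's inequality in \eqref{FK}, with
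$c=\alpha-\mu_2$, gives $\E\int_\OO\ln U_{0,n}1\,dx\ge\widehat Rn$. On the other
hand, $\E\ln m_{0,n}\le\ln\E|U_{0,n}1|_1\le\lambda_0n$. This proves (ii).

If $\lambda>0$, then $\E\ln m_{0,n}>0$ for some $n$. Hence
$\E m_{0,n}^{-\theta}<1$ for small $\theta>0$. Since $\Gamma$ is convex and
$\Gamma(0)=0$, part (iii) follows.
\end{proof}

\section{Longtime Behavior}\label{sec:long}

For an integer $n$, let $\underline S_n$ solve
\[
d\underline S_n=[A_1\underline S_n+\Lambda-(\mu_1+\alpha)\underline S_n]dt
+\underline S_n\,dW_1,\qquad \underline S_n(n-1)=0,
\]
and put $N_n=\sup_{n\le t\le n+1}|1/\underline S_n(t)|_\infty$. The sequence
$(N_n)$ is stationary, and it has all moments by Lemma \ref{low}. By comparison,
$|1/S(t)|_\infty\le N_{\lfloor t\rfloor}$ for $t\ge1$, whatever the initial data.
Comparison also gives
\begin{equation}\label{easy}
e^{-|\alpha|_\infty(t-s)}U_{s,t}I(s)\le I(t)\le U_{s,t}I(s),\qquad 0\le s\le t .
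\end{equation}
The following better lower bound imitates the explicit solution of the logistic
equation.

\begin{lem}\label{recip}
Let $s\ge1$, and let $\phi$ be an $\F_s$-measurable element of $E_+$ with
$\phi\le I(s)$. Then for $t\ge s$,
\[
I(t)\ge\frac{U_{s,t}\phi}{y(t)},\qquad
y(t)=1+|\alpha|_\infty\int_s^t|U_{s,r}\phi|_\infty N_{\lfloor r\rfloor}\,dr .
\]
\end{lem}

\begin{proof}
The process $w=U_{s,t}\phi/y$ solves \eqref{lin} with the additional drift
$-wy'/y$. The process $I$ solves it with the additional drift
$-\alpha I^2/(S+I)$. Since
$\alpha w^2/(S+w)\le w\,|\alpha|_\infty|w|_\infty N_{\lfloor t\rfloor}=wy'/y$, the
comparison principle applies.
\end{proof}

\begin{thm}\label{perm}
Let $\lambda>0$ and $0<\theta<\theta^*$. There are $C,\gamma,K>0$ such that, for
every $z\in\M$,
\begin{gather}
\E\Big(\min_xI(t,x)\Big)^{-\theta}\le Ce^{-\gamma t}|I_0|_1^{-\theta}+K,
\qquad t\ge1,\label{neg}\\
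\limsup_{t\to\infty}\frac1t\int_1^t\Big(\min_xI(s,x)\Big)^{-\theta}ds\le K
\quad\text{a.s.}\label{negas}
\end{gather}
If $\theta>\theta^*$, then $\E(\min_xI(n,x))^{-\theta}\to\infty$ for every
$z\in\M$.
\end{thm}

By \eqref{neg}, there is $\eps>0$ independent of $z$ such that
$\PP\{\min_xI(t,x)\ge\eps\}\ge1/2$ for large $t$. This implies \eqref{mean}. Since
$\lambda\ge\widehat R$, the theorem contains the permanence theorem of \cite{NNY}.

\begin{proof}
Choose an integer $T$ with $\E m_{0,T}^{-\theta}<1$. Put $t_j=1+jT$ and
$Y_j=|1/I(t_j)|_\infty$. Lemma \ref{recip}, with the constant function
$\phi=1/Y_j$, gives
\[
Y_{j+1}\le G_jY_j+H_j,\qquad G_j=\frac1{m_{t_j,t_{j+1}}},\qquad
H_j=G_j|\alpha|_\infty\int_{t_j}^{t_{j+1}}M_{t_j,r}N_{\lfloor r\rfloor}\,dr .
\]
The variables $G_j,H_j$ are defined for all $j\in\mathbb Z$, have all moments, and
are $\F_{t_{j+1}}$-measurable. Moreover $G_j$ is independent of $\F_{t_j}$.
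Iterating, we get
\[
Y_j\le Y_0G_0\cdots G_{j-1}+Y_j^*,\qquad
Y_j^*=\sum_{-\infty<i<j}H_iG_{i+1}\cdots G_{j-1}.
\]
The $\theta$th moments of the terms of this series decay geometrically, so
$\E(Y_j^*)^\theta<\infty$. Lemma \ref{low} gives
$\E|1/I(t)|_\infty^\theta\le C|I_0|_1^{-\theta}$ for $1\le t\le t_1$. For
$t_{j+1}\le t\le t_{j+2}$, by \eqref{easy},
\[
|1/I(t)|_\infty\le Y_jD_j,\qquad
D_j=e^{2T|\alpha|_\infty}\sup_{t_{j+1}\le t\le t_{j+2}}\frac1{m_{t_j,t}} .
\]
Here $D_j$ has all moments and is independent of $\F_{t_j}$. This proves
\eqref{neg}.

The series $\sum_j(Y_0G_0\cdots G_{j-1}D_j)^\theta$ has finite expectation. The
sequence $(Y_j^*D_j)^\theta$ is stationary, ergodic and integrable, and it does
not depend on $z$. Birkhoff's theorem now gives \eqref{negas}.

Finally, $\min_xI(n,x)\le|I_0|_\infty m_{0,n}$ by \eqref{easy}, and
$\E m_{0,n}^{-\theta}\ge e^{n\Gamma(\theta)}$ by \eqref{deflam}. This proves the
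last assertion.
\end{proof}

Although \eqref{eq} does not preserve order, it is dominated by a system that
does. Let $\bar Z=(\bar S,\bar I)$ start from $z$ and solve
\begin{equation}\label{bar}
d\bar S=[A_1\bar S+\Lambda-\mu_1\bar S]dt+\bar S\,dW_1,\qquad
d\bar I=[A_2\bar I-\mu_2\bar I+\alpha g(\bar S,\bar I)]dt+\bar I\,dW_2 .
\end{equation}
By comparison, $Z\le\bar Z$, the process $\bar Z$ is nondecreasing in $z$, and
\eqref{easy} also holds for $\bar I$. Under \eqref{H}, the functions
$\phi_i=(\mu_i-A_i)^{-1}1$ are continuous and strictly positive.

\begin{lem}\label{diss}
Under \eqref{H} there are $p_0>1$ and $C,\gamma>0$ such that
\[
\big\||Z(t)|_\C\big\|_{p_0}+\big\||\bar Z(t)|_\C\big\|_{p_0}
\le C(e^{-\gamma t}|z|_1+1),\qquad t\ge1,\ z\in E_+^2.
\]
\end{lem}

\begin{proof}
Let $G=1+\langle\phi_1,\bar S\rangle+\eps\langle\phi_2,\bar I\rangle$, where
$\eps>0$ and $\eps|\alpha\phi_2|_\infty\le1/2$. Since
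$g(\bar S,\bar I)\le\bar S$, the drift of $G$ is at most
$C-\frac12|\bar S|_1-\eps|\bar I|_1\le C'-cG$. Its quadratic variation grows at
rate at most $qG^2$. For $p_0>1$ close to $1$, It\^o's formula gives
$\E G(t)^{p_0}\le e^{-ct/2}G(0)^{p_0}+C$. Now $|Z|_1\le|\bar Z|_1\le CG$, and it
remains to apply Lemma \ref{up} from time $t-1$.
\end{proof}

When $\alpha\not\equiv0$, we also use the solution $\Psi_n$ of
\begin{equation}\label{Psi}
d\Psi_n=[A_2\Psi_n-\mu_2\Psi_n+\alpha]dt+\Psi_n\,dW_2,\qquad\Psi_n(n)=0 .
\end{equation}
By Lemma \ref{low}, $\min_x\Psi_n(n+1,x)$ is positive a.s., and its law does not
depend on $n$.

\begin{thm}\label{ext}
Let $z\in\M$.
\begin{itemize}
\item[\rm(i)] Almost surely, $t^{-1}\ln I(t,x)\to\min(\lambda,0)$ uniformly in $x$.
\item[\rm(ii)] If \eqref{H} holds and $\lambda\le0$, then $\E|I(t)|_\infty\to0$.
If $\lambda<0$, this convergence is exponentially fast.
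\end{itemize}
\end{thm}

\begin{proof}
(i) Use Lemma \ref{recip} with $s=1$ and $\phi=I(1)$. The function $\phi$ is
strictly positive, so $t^{-1}\ln U_{1,t}\phi\to\lambda$ uniformly. Also
$\ln^+N_n=o(n)$ a.s. Hence $\limsup t^{-1}\ln y(t)\le\max(\lambda,0)$, which gives
the lower bound.

The upper bound by $\lambda$ follows from \eqref{easy}. Adding the two equations
gives $\E|Z(t)|_1\le|z|_1+t|\Lambda|_1$. So
$\E\sup_{[n,n+1]}|I(t)|_\infty\le Cn$ by Lemma \ref{up}. The Borel--Cantelli lemma
now gives the upper bound by $0$.

(ii) If $\lambda<0$, then $\E M_{0,T}^\theta<1$ for some integer $T$ and some
$\theta\in(0,1)$. By \eqref{sub} and \eqref{easy}, $\E|I(t)|_\infty^\theta$ decays
exponentially. Interpolation with Lemma \ref{diss} gives the assertion.

Let $\lambda=0$. Then $\alpha\not\equiv0$, since otherwise
$\lambda\le\lambda_0<0$. We claim that
\begin{equation}\label{claim}
\text{for each $z\in\M$ and $\eps>0$ there is $n$ with }
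\PP\{|\bar I(n)|_1>\eps\}<\eps .
\end{equation}
Let $u(t)=U_{0,t}I_0$ and $Q_n=\max_x\bar I(n,x)/u(n,x)$ for $n\ge1$. By
comparison, $Q_n$ is nonincreasing and at most $1$. Since $\bar I\ge I$, part (i)
and Proposition \ref{thr} show that $n^{-1}\ln Q_n\to0$ a.s.

Suppose that \eqref{claim} fails for some $\eps$. Apply Lemma \ref{low} to
$\bar I$ on the event $\{|\bar I(n-1)|_1>\eps\}$, and use Lemmas \ref{up} and
\ref{diss} and \eqref{harn}. We obtain $L\ge1$ such that, for every $n\ge2$, the
following event $\Omega_n$ has probability at least $\eps/2$:
\[
L^{-1}\le\bar I\le L\ \text{ and }\ \bar S\le L\ \text{ on }[n,n+1]\times\OO,\qquad
\frac{\max u(n+1)}{\min u(n)}\le L,\qquad\Psi_n(n+1)\ge L^{-1}.
\]
For $t\ge n$, the process $D=Q_nu-\bar I$ is nonnegative. It solves \eqref{lin}
with the source $\alpha\bar I^2/(\bar S+\bar I)$. As long as the bounds on
$\bar S$ and $\bar I$ hold, this source is at least $\alpha/(2L^3)$, and so
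$D\ge\Psi_n/(2L^3)$. On $\Omega_n$ we thus have $D(n+1)\ge1/(2L^4)$ and
$Q_nu(n+1)\le L^2$. Hence
\[
Q_{n+1}\le\Big(1-\frac1{2L^6}\Big)Q_n\quad\text{on }\Omega_n .
\]
By Fatou's lemma, with positive probability the events $\Omega_n$ occur along a
set of positive upper density. This contradicts $n^{-1}\ln Q_n\to0$ and proves
\eqref{claim}.

Now fix $z$ and $\eps>0$. By Lemma \ref{diss} there is $L$ with
$\PP\{|Z(s)|_\infty>L\}\le\eps$ for all $s\ge1$. Choose $n$ by \eqref{claim} for
the constant initial value $(L,L)$. The Markov property at time $s$ and comparison
with \eqref{bar} give
\[
\PP\{|I(s+n)|_1>\eps\}\le2\eps\quad\text{for all }s\ge1 .
\]
So $|I(t)|_1\to0$ in probability, and in mean by Lemma \ref{diss}. Finally,
$\E|I(t+1)|_\infty\le C\,\E|I(t)|_1$ by Lemma \ref{up}.
\end{proof}

\section{Ergodicity}\label{sec:erg}

When $\lambda>0$, fix $\theta\in(0,\theta^*)$ and put
\[
V(z)=1+|z|_1+|I|_1^{-\theta},\qquad z=(S,I)\in\M .
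\]

\begin{thm}\label{erg}
Assume \eqref{H}. There is an invariant probability measure on $\M$ if and only if
$\lambda>0$. Suppose that $\lambda>0$ and that at least one of $W_1,W_2$ is
nondegenerate. Then this measure $\pi$ is unique, and there are $C,c>0$ such that
\[
\Big|P_t\varphi(z)-\int\varphi\,d\pi\Big|\le Ce^{-ct}V(z)^{1/2},
\qquad z\in\M,\ t\ge0,
\]
for every $\varphi$ satisfying $|\varphi(z)-\varphi(z')|\le1\wedge|z-z'|_\infty$.
\end{thm}

\begin{proof}
If $\lambda\le0$, Theorem \ref{ext} excludes an invariant measure on $\M$. Let
$\lambda>0$; then $\alpha\not\equiv0$. By \eqref{neg} and Lemma \ref{diss}, the
laws of $Z(t)$, $t\ge1$, are tight in $\M$. The Krylov--Bogolyubov theorem gives an
invariant measure. The same estimates give constants $C_1,K\ge1$ and $\gamma>0$
with
\begin{equation}\label{lyap}
P_tV\le C_1e^{-\gamma t}V+K,\qquad t\ge1 .
\end{equation}
Every invariant probability measure $\pi$ on $\M$ satisfies $\int V\,d\pi\le K$.
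To see this, integrate $P_t(V\wedge n)$, let $t\to\infty$, and then let
$n\to\infty$.

For uniqueness and the rate we use a generalized coupling and a weak Harris
argument. This scheme is due to Hairer, Mattingly and Scheutzow \cite{HMS}; see
also \cite{BKS}. The work is to construct the coupling. We first steer the
component that carries the nondegenerate noise exactly onto a reference solution,
and show that the other component follows. We then approximate this control by a
shift of finitely many Brownian motions.

Let $W_j$ be nondegenerate. Take $z\ne z'$ with $V(z),V(z')\le R$, and put
$\delta=|z-z'|_1\le2R$. Let $Z=(Z_1,Z_2)=(S,I)$ and $Z'$ be the corresponding
solutions. With $\Theta=S/(S+I)$ we have
\[
dZ_i=(A_iZ_i+c_iZ_i+\Lambda_i)dt+Z_i\,dW_i,
\]
where $c_1=\alpha\Theta-\alpha-\mu_1$, $c_2=\alpha\Theta-\mu_2$,
$\Lambda_1=\Lambda$ and $\Lambda_2=0$.

On $[0,1]$ put $\widehat Z=Z'$ and $J=Z_j'$. For $t\ge1$, let $J$ solve the linear
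equation $dJ=(A_jJ+c_jJ+\Lambda_j)dt+J\,dW_j$, and put
\[
\widehat Z_j=Z_j+(2-t)^+(J-Z_j).
\]
Let the other component of $\widehat Z=(\widehat S,\widehat I)$ solve its own
equation in \eqref{eq}, with $\widehat Z_j$ inserted. Then $\widehat Z_j=Z_j$ for
$t\ge2$. For $t\ge1$, the pair $\widehat Z$ solves \eqref{eq} with the additional
drift $\xi\widehat Z_j$ in the $j$th equation, where
\begin{equation}\label{xi}
\xi=\alpha\,\frac{S(\widehat I-I)-I(\widehat S-S)}{(S+I)(\widehat S+\widehat I)}
-\mathbf 1_{\{t<2\}}\frac{J-Z_j}{\widehat Z_j}.
\end{equation}
The first fraction is $\Theta-\widehat S/(\widehat S+\widehat I)$. Define $v$ by
$v_j=J-Z_j$ and $v_{3-j}=\widehat Z_{3-j}-Z_{3-j}$. Then
$|\widehat Z_i-Z_i|\le|v_i|$ pointwise, so Lemma \ref{up} applies with $\ell=0$:
\begin{equation}\label{v}
\Big\|\sup_{1\le t\le T}|v(t)|_\C\Big\|_p\le C_{T,p}\,\delta .
\end{equation}

\begin{lem}\label{ideal}
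There are $C_0,b,\kappa>0$, independent of $R,z,z'$, such that
\[
\E|\widehat Z(T)-Z(T)|_1\le C_0R^be^{-\kappa T}\delta,\qquad T\ge2 .
\]
\end{lem}

\begin{proof}
Let $j=2$. For $t\ge2$ we have $\widehat I=I$. Since $g$ is nondecreasing,
$\widehat S-S$ solves a linear equation whose potential is bounded and at most
$-\mu_1$. So $|\widehat S-S|\le w$, where $dw=(A_1-\mu_1)w\,dt+w\,dW_1$ and
$w(2)=|v_1(2)|$. Now
\[
\frac d{dt}\E\langle\phi_1,w\rangle=-\E|w|_1
\le-\frac{\E\langle\phi_1,w\rangle}{|\phi_1|_\infty},
\]
and the assertion follows from \eqref{v}.

Let $j=1$. For $t\ge2$ we have $\widehat S=S$, so $I$ and $\widehat I$ solve the
same scalar equation. We use a version of Thompson's metric \cite{Th}. Let
$\rho(t)\ge0$ be the least number with
\[
(1+\rho)^{-1}I\le\widehat I\le(1+\rho)I\quad\text{at time }t .
\]
Since $g(s,ri)\le rg(s,i)$ for $r\ge1$, comparison shows that $\rho$ is
nonincreasing on $[2,\infty)$. By \eqref{v} and Lemma \ref{low},
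$\|\rho(2)\|_p\le C_pR^{1/\theta}\delta$ for every $p$.

Fix an integer $T_0\ge2$ with $P_{T_0}V\le V/2+K$, and put $s_n=2+nT_0$. On
$[s_n,s_{n+1}]$ let
\[
d\Psi=\Big[A_2\Psi-\mu_2\Psi+\frac{\alpha SI^2}{(S+I)^2}\Big]dt+\Psi\,dW_2,
\qquad\Psi(s_n)=0,\qquad
\eta_n=\min_x\frac{\Psi(s_{n+1},x)}{I(s_{n+1},x)} .
\]
Comparison gives $0\le\eta_n\le1$. Write $\rho=\rho(s_n)$ and $r=1+\rho$. Direct
calculation shows that
\[
rg(S,I)-g(S,rI)\ge\rho\,\frac{SI^2}{(S+I)^2},\qquad
rg(S,I/r)-g(S,I)\ge\frac\rho r\,\frac{SI^2}{(S+I)^2}.
\]
Since $I/r\le\widehat I\le rI$ on the interval, comparison yields
$rI-\widehat I\ge\rho\Psi$ and $r\widehat I-I\ge\rho\Psi/r$. At time $s_{n+1}$ we
thus have $\widehat I/I\le r-\rho\eta_n$ and
$I/\widehat I\le r^2/(r+\rho\eta_n)\le r-\rho\eta_n/2$. Therefore
\[
\rho(s_{n+1})\le(1-\eta_n/2)\rho(s_n).
\]

Suppose that $V(Z(s_n))\le4K$. By Lemmas \ref{up} and \ref{low}, there is a fixed
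$L$ such that, with conditional probability at least $1/2$, the functions $S,I$
take values in $[1/L,L]$ during $[s_{n+1}-1,s_{n+1}]$, and
$\Psi_{s_{n+1}-1}(s_{n+1})\ge1/L$. Comparison with \eqref{Psi} then bounds $\eta_n$
below by a positive constant. So $\E[\eta_n|\F_{s_n}]\ge c>0$ on
$\{V(Z(s_n))\le4K\}$.

For small $\beta>0$ there is therefore $\varrho<1$ with
\[
\E\big[(1-\eta_n/2)\big(1+\beta V(Z(s_{n+1}))\big)\,\big|\,\F_{s_n}\big]
\le\varrho\,\big(1+\beta V(Z(s_n))\big).
\]
Indeed, the left side is at most $1-c/2+3\beta K$ if $V(Z(s_n))\le4K$, and at most
$1+\frac34\beta V(Z(s_n))$ otherwise. Hence $\Pi_n=\prod_{i<n}(1-\eta_i/2)$
satisfies $\E\Pi_n^p\le\E\Pi_n\le CR\varrho^n$ for $p\ge1$. For
$s_n\le T<s_{n+1}$ we have
\[
|\widehat I(T)-I(T)|_1\le\rho(2)\,\Pi_n\,|I(T)|_1 .
\]
Lemma \ref{diss} gives $\||I(T)|_1\|_{p_0}\le CR$. H\"older's inequality completes
the proof.
\end{proof}

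\begin{lem}\label{control}
For all $T\ge2$ and $R\ge1$ there is $M=M(T,R)$ with the following property. For
$z,z'$ as above, there is a bounded predictable control $h=\sum_kh_k(t)e_k$,
involving finitely many $k$, all with $a_{k,j}>0$, such that
\[
\int_0^T\sum_k\frac{h_k(t)^2}{a_{k,j}}\,dt\le M^2\delta^2,\qquad
\E|\widetilde Z(T)-Z(T)|_1\le2C_0R^be^{-\kappa T}\delta .
\]
Here $\widetilde Z$ is the solution of \eqref{eq} from $z'$ with $dW_j$ replaced by
$dW_j+h\,dt$.
\end{lem}

\begin{proof}
For $N\ge1$ let
\[
\tau=T\wedge\inf\big\{t\ge1:\ |Z(t)|_\C+\delta^{-1}|v(t)|_\C
+|1/Z_j(t)|_\infty+|1/J(t)|_\infty>N\big\}.
\]
Lemmas \ref{up} and \ref{low} and \eqref{v} give $\PP\{\tau<T\}\le C_{T,R}/N$. For
$1\le t<\tau$, each of $S+I$, $\widehat S+\widehat I$ and $\widehat Z_j$ is at least
$1/N$. Since $\C$ is a Banach algebra, \eqref{xi} shows that
$\xi(t)/\delta=\alpha f_1+f_2$ with $|f_1|_\C+|f_2|_\C\le C_{N,R}$. Thus
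$\xi(t)/\delta$ lies in a compact set $\mathcal K\subset E$ that depends only on
$N$ and $R$.

Given $\eps>0$, nondegeneracy provides finitely many functions in the span of
$\{e_k:a_{k,j}>0\}$ that approximate every element of $\mathcal K$ within $\eps$ in
$L^{r_*}$. For $1\le t<\tau$, let $h(t)/\delta$ be the first of them that is within
$\eps$ of $\xi(t)/\delta$. Let $h=0$ at other times, and take a predictable
version. The first estimate of the lemma then holds with $M$ depending only on
$T,R,N,\eps$.

The difference $y=\widetilde Z-\widehat Z$ vanishes on $[0,1]$. On $[1,\tau)$ its
equation contains the Laplacians, terms bounded by $C|y|$, and the noise terms
$y_i\,dW_i$. The $j$th equation also contains the drift
\[
\xi y_j+(h-\xi)y_j+(h-\xi)\widehat Z_j .
\]
Here $|\xi|_\infty$ and $|\widehat Z_j|_\infty$ are at most $C_{N,R}$. Since
$r_*\ge\max(2,l/2)$, the H\"older and Sobolev inequalities give
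\[
\int_\OO|h-\xi|\,y_j^2\,dx\le CR\eps\big(|\nabla y_j|_2^2+|y_j|_2^2\big),\qquad
|(h-\xi)\widehat Z_j|_2\le C_{N,R}\,\eps\delta .
\]
For small $\eps$, the gradient term is absorbed by the Laplacian. It\^o's formula
for $|y_1|_2^2+|y_2|_2^2$ and Gronwall's inequality give
$\E|y(\tau)|_1\le C_{T,R,N}\,\eps\delta$.

After time $\tau$ there is no control, so \eqref{lip} applies. Using also
\eqref{v} and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\E|\widetilde Z(T)-Z(T)|_1
&\le\E|\widehat Z(T)-Z(T)|_1
+e^{aT}\E\big[\mathbf 1_{\{\tau<T\}}|v(\tau)|_1\big]+e^{aT}\E|y(\tau)|_1\\
&\le\big(C_0R^be^{-\kappa T}+C_{T,R}N^{-1/2}+C_{T,R,N}\,\eps\big)\delta .
\end{align*}
Choose $N$ large and then $\eps$ small.
\end{proof}

\noindent\textbf{Completion of the proof of the theorem.}
For a continuous cost $d\ge0$, let $\mathcal W_d^t(z,z')$ be the minimum of
$\int d$ over all couplings of $P_t(z,\cdot)$ and $P_t(z',\cdot)$. Such bounds can
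be iterated through the Markov property, by the convexity of the optimal cost
\cite[Theorem 4.8]{Vi}.

By Girsanov's theorem, $\widetilde Z(T)$ has law $P_T(z',\cdot)$ under a measure
$\mathcal E\cdot\PP$. The first bound of Lemma \ref{control} gives
$\E\mathcal E^{-1}\le e^{M^2\delta^2}$. With Pinsker's inequality, it also gives
$\E(1-\mathcal E)^+\le M\delta/2$. The law of $(Z(T),\widetilde Z(T))$ under
$(1\wedge\mathcal E)\cdot\PP$ has marginals dominated by $P_T(z,\cdot)$ and
$P_T(z',\cdot)$, so it can be completed to a coupling. Thus, if $d\le1$,
\begin{equation}\label{coup}
\mathcal W_d^T(z,z')
\le1-\E\big[(1\wedge\mathcal E)\big(1-d(Z(T),\widetilde Z(T))\big)\big]
\le\frac{M\delta}2+\E\,d(Z(T),\widetilde Z(T)).
\end{equation}

Choose $\vartheta\in(0,1/2]$ with $2\vartheta a<\gamma$ and $2\vartheta ab<\kappa$.
Then choose $T\ge2$ so large that, with $R=8Ke^{2\vartheta aT}$,
\begin{equation}\label{choice}
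C_1e^{(2\vartheta a-\gamma)T}\le\frac18,\qquad
\big(2C_0(2R)^be^{-\kappa T}\big)^{2\vartheta}(C_1+K)\le\frac1{16}.
\end{equation}
For a large constant $L$, put
\[
d(z,z')=1\wedge\Big(L\,|z-z'|_1^\vartheta\,\big(V(z)\wedge V(z')\big)^{1/2}\Big).
\]
For any $\M$-valued random variable $Y$, the Cauchy--Schwarz and Jensen
inequalities give
\begin{equation}\label{cs}
\E\,d(Z(t),Y)\le L\big(\E|Z(t)-Y|_1\big)^\vartheta\big(P_tV(z)\big)^{1/2}.
\end{equation}

\emph{Step 1: $\mathcal W_d^T\le d/2$ wherever $d<1$.} We may assume that
$V(z)\le V(z')$, so that $d(z,z')=L\delta^\vartheta V(z)^{1/2}$. If $V(z)\ge R$,
use the same noise for both solutions. Then \eqref{lip}, \eqref{lyap},
\eqref{choice} and \eqref{cs} give
\[
\mathcal W_d^T(z,z')^2\le L^2\delta^{2\vartheta}e^{2\vartheta aT}
\big(C_1e^{-\gamma T}V(z)+K\big)\le\tfrac14d(z,z')^2 .
\]
Let $V(z)<R$. Since $\delta<L^{-1/\vartheta}$, we have $V(z')\le2R$ when $L$ is
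large. Apply Lemma \ref{control} with $2R$. By \eqref{coup}--\eqref{cs},
$\mathcal W_d^T\le M\delta/2+d/4$. This is at most $d/2$ if $L\ge2M(T,2R)$. We now
fix $L$.

Since $d\le1$, we have $\mathcal W_d^T\le d$ everywhere. So
$\mathcal W_d^{nT}\le\mathcal W_d^T$ for all $n\ge1$.

\emph{Step 2: a uniform gain on a sublevel set.} Choose a multiple $T'$ of $T$ so
large that $P_{T'}V\le V/2+K$ and
\[
L\big(2C_0(8K)^be^{-\kappa T'}\cdot16K\big)^\vartheta(5K)^{1/2}\le\tfrac14 .
\]
Let $V(z),V(z')\le8K$, and apply Lemma \ref{control} with $T'$ and $8K$. By
\eqref{cs}, we have $d(Z(T'),\widetilde Z(T'))\le1/2$ with probability at least
$1/2$. Put $\eps_0=\frac14\exp(-(16K)^2M(T',8K)^2)$. Then
$\PP\{\mathcal E<\eps_0\}\le1/4$. The first inequality in \eqref{coup} gives
$\mathcal W_d^{T'}(z,z')\le1-\eps_0/8$. Together with Step 1, this shows that
\[
\mathcal W_d^{T'}\le(1-\eps_0/8)\,d\quad\text{on }\{V\le8K\}^2 .
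\]

\emph{Step 3: contraction.} As in \cite{HMS}, put $\Sigma=V(z)+V(z')$ and
$D=(d\,(1+\beta\Sigma))^{1/2}$. Using an optimal coupling for $d$, we find
\[
(\mathcal W_D^{T'})^2\le\mathcal W_d^{T'}\,(1+\beta\Sigma/2+2\beta K).
\]
If $\Sigma\ge8K$, the right side is at most
$\frac{1+6\beta K}{1+8\beta K}D^2$. If $\Sigma\le8K$, it is at most
$(1-\eps_0/8)(1+6\beta K)D^2$. For small $\beta>0$ we get
$\mathcal W_D^{T'}\le\varrho D$ with $\varrho<1$. Hence
$\mathcal W_D^{nT'}\le\varrho^nD$.

Note that $D\ge1\wedge|z-z'|_1$. By Lemma \ref{up}, applied to the difference of
two solutions,
\[
|P_s\varphi(z)-P_s\varphi(z')|\le C\,(1\wedge|z-z'|_1),\qquad 1\le s\le T'+1 .
\]
Thus $|P_t\varphi(z)-P_t\varphi(z')|\le Ce^{-ct}(V(z)+V(z'))^{1/2}$ for all
$t\ge0$. Integrate in $z'$ against any invariant $\pi$, and use
$\int V\,d\pi\le K$. This gives the stated estimate, which implies uniqueness.
\end{proof}

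\section{Examples}\label{sec:ex}

First let $W_2(t)=\sigma B(t)$ be independent of space, with $\sigma>0$. Then
$U_{0,t}=e^{\sigma B(t)-\sigma^2t/2}e^{t(A_2+\alpha-\mu_2)}$. Therefore
\[
\lambda=\lambda_0-\frac{\sigma^2}2,\qquad
\Gamma(\theta)=-\theta\lambda+\frac{\theta^2\sigma^2}2,\qquad
\theta^*=\frac{2\lambda}{\sigma^2}\quad\text{if }\lambda>0 .
\]
If $\alpha-\mu_2$ is not constant, then
$\int_\OO(\alpha-\mu_2)dx<\lambda_0<\max(\alpha-\mu_2)$. So neither the permanence
condition nor the extinction condition of \cite{NNY} is sharp in this case.

It is natural to expect that $\lambda>0$ alone forces a unique endemic state, as it
does for the corresponding ordinary differential equation. This is false. Multiple
endemic equilibria are known for a diffusive SIS model with mass-action incidence
\cite{CS}. The following example has the incidence of \eqref{eq}.

\begin{thm}\label{counter}
For every $l\ge2$ there are a smooth bounded domain, constants $k_1,k_2>0$, and
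smooth strictly positive coefficients $\Lambda,\mu_1,\mu_2,\alpha$ for which
\eqref{eq} with $W_1=W_2=0$ has two distinct strictly positive equilibria. In
particular, $\lambda>0$ and there is more than one invariant probability measure on
$\M$.
\end{thm}

\begin{proof}
Let $\OO$ be a smooth domain of volume one that is invariant under rotations of
the $(x_1,x_2)$-plane and stays away from the axis. An annulus or a solid torus
will do. Let $s$ be the angle of rotation. A function $f(s)$ satisfies the Neumann
condition, and $\Delta f=f''/(x_1^2+x_2^2)$. It thus suffices to find $k_1>0$,
smooth positive $2\pi$-periodic coefficients, and two positive periodic solutions
$(S_\pm,I_\pm)$ of
\begin{equation}\label{ode}
k_1S''+\Lambda-\mu_1S-\alpha g(S,I)=0,\qquad I''-\mu_2I+\alpha g(S,I)=0 .
\end{equation}
We then take $k_2=1$ and divide the four coefficients by $x_1^2+x_2^2$.

Call $f$ antiperiodic if $f(s+\pi)=-f(s)$. The antiperiodic function
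\[
v(s)=\sin s-\tfrac14\cos s+\tfrac1{36}\cos3s
\]
satisfies $v''=-\sin s\,(1-\frac12\sin2s)$ and $v(0)=-2/9$. It is concave on
$[0,\pi]$. So there is $s_0\in(0,\pi)$ with $v<0$ on $[0,s_0)$ and $v>0$ on
$(s_0,\pi]$. Choose a smooth antiperiodic $u$ that is positive on $(0,\pi)$ and
equals $e^{\pi-s}-1$ on a neighborhood of $[s_0,\pi]$. The functions $u$ and $v''$
have the same zeros, all simple. Hence $b=-v''/u$ is smooth, positive and
$\pi$-periodic.

On $(0,s_0)$ we have $u>0>v$. On $[s_0,\pi]$ we have $u,v\ge0$, $u+v>0$ and
$u''>0$. Thus, near every point, $u''$ is a combination of $u$ and $v$ with smooth
positive coefficients. A partition of unity gives smooth positive $\pi$-periodic
functions $\mu,w$ with
\[
u''=\mu u+wv,\qquad v''=-bu .
\]
Put $\sigma=\sqrt{w/b}$. For small $\eps>0$ define $u_\eps=u+\eps\sigma v$ and
\[
S_\pm=\sigma\pm\eps u_\eps,\qquad I_\pm=\eps^2(1\pm\eps^2v),\qquad
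\alpha=\frac{b\,(S_++I_+)(S_-+I_-)}{\eps(1-\eps^4v^2)} .
\]
These functions are positive, and $\alpha=\eps^{-1}(w+o(1))$ uniformly as
$\eps\to0$. Since $S_+I_--S_-I_+=2\eps^3u$, we have
\[
\frac{\alpha S_+}{S_++I_+}-\frac{\alpha S_-}{S_-+I_-}
=\frac{2\eps^2bu}{1-\eps^4v^2}=\frac{I_-''}{I_-}-\frac{I_+''}{I_+}.
\]
So $\mu_2:=I_\pm''/I_\pm+\alpha S_\pm/(S_\pm+I_\pm)$ does not depend on the sign,
and both pairs solve the second equation in \eqref{ode}. Moreover
$\mu_2=\eps^{-1}(w+o(1))>0$.

Next, with $w_\eps=bS_+S_-/(1-\eps^4v^2)$,
\[
\alpha\big(g(S_+,I_+)-g(S_-,I_-)\big)=2\eps^4bu_\eps+2\eps^3w_\eps v .
\]
The function $w_\eps$ is $\pi$-periodic and converges smoothly to $w$. Write
$k_1=\eps^2\kappa_\eps$. The two pairs solve the first equation in \eqref{ode} with
the same $\Lambda$ precisely when
\begin{equation}\label{mu1}
\kappa_\eps u_\eps''-w_\eps v=(\eps^{-2}\mu_1+\eps b)\,u_\eps .
\end{equation}
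For small $\eps$, the antiperiodic function $u_\eps$ has exactly one zero modulo
$\pi$. This zero is simple and tends to $0$. Choose $\kappa_\eps$ so that the left
side of \eqref{mu1} vanishes there. Since $u''(0)=w(0)v(0)\ne0$, we have
$\kappa_\eps\to1$. The left side is antiperiodic, so it vanishes at every zero of
$u_\eps$. Its quotient by $u_\eps$ is therefore smooth, and it converges uniformly
to $(u''-wv)/u=\mu$. Thus \eqref{mu1} defines a smooth function
$\mu_1=\eps^2(\mu+o(1))>0$. Finally,
\[
\Lambda:=-k_1S_+''+\mu_1S_++\alpha g(S_+,I_+)=\eps(w+o(1))>0 .
\]
The Dirac masses at the two equilibria are invariant, so $\lambda>0$ by Theorem
\ref{erg}.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

Under \eqref{H}, the sign of $\lambda$ decides between extinction and permanence
in all cases. The number $\lambda$ does not depend on $k_1$, $\Lambda$, $\mu_1$ or
$W_1$. The following questions remain open.
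\begin{itemize}
\item Theorem \ref{counter} shows that uniqueness needs some assumption on the
noise when $l\ge2$, but we do not claim that our assumption is minimal. Noises with
finitely many modes are not classified here. For $l\ge5$, we do not know whether
density in $L^2$ can replace density in $L^{l/2}$.
\item Theorem \ref{perm} does not decide the endpoint $\theta=\theta^*$.
\item At $\lambda=0$ we prove extinction in mean and exclude almost sure
exponential decay, but we do not find the rate of convergence.
\end{itemize}

\end{document}
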